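# Spectral Chern class of quantum integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duistermaat found two topological obstructions to global action-angle coordinates, the monodromy and the Chern class. The first can be seen in the joint spectrum of commuting semiclassical operators $P=(P_1,\dots,P_n)$. We define a quantum counterpart of the second and show how to detect it. The quantum Chern class is computed, at one small value of $h$, from transition amplitudes between neighbouring joint eigenstates. It equals Duistermaat's class, torsion included. We construct exactly isospectral systems showing that the joint spectrum does not determine it. However, for one generic operator $Q$, the eigenvalues of the non-selfadjoint operators $f(P)+i\varepsilon Q$ determine it up to sign, which is best possible. As $h\to0$, these eigenvalues determine the classical system itself, up to the sign of the symplectic form.

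**Keywords:** integrable system, Chern class, quantum monodromy, non-selfadjoint perturbation, inverse spectral problem

## 1. Introduction

### 1.1 General framework

Over its regular values, the momentum map of a completely integrable system is a bundle of Lagrangian tori. Duistermaat [12] attached two topological invariants to this bundle. The monodromy obstructs global actions, and the Chern class obstructs a global origin for the angles. We ask what the Chern class becomes for commuting operators in the semiclassical limit, and whether eigenvalues can reveal it.

### 1.2 The Chern class of commuting operators

The quantum side of monodromy is well understood. The joint spectrum is locally a deformed lattice [3, 5, 7]. Cushman and Duistermaat [8] observed that the local lattices of the spherical pendulum do not fit together, and Vũ Ngọc [22] expressed this defect as a Čech class. Phan [19] obtained the monodromy from the spectrum of a single non-selfadjoint operator $P+i\varepsilon Q$.

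Our method comes from Phan's paper. A small imaginary perturbation uncovers local data on a lattice of eigenvalues. Comparing these data on overlaps gives integers up to a small error, and rounding gives a cocycle. We carry this out one degree higher in cohomology.

Defining and detecting a quantum Chern class is a problem of Vũ Ngọc; see the list [2, §7]. It belongs to the wider question of what a joint spectrum determines [18, Question 3.2], [2, §7.2]. We know of no earlier definition. The inverse theorems for toric systems [6] and for simple semitoric systems [17] do not meet this class, since it vanishes for toric systems and whenever $n\le2$.

#### 1.2.1 The first case: amplitudes are known

In Section 2 we build an integer $2$-cocycle from the matrix elements of observables between neighbouring joint eigenstates. Its class equals Duistermaat's (Theorem 4.1), for any monodromy and without assumptions on the singular fibres. Together with the monodromy, it is the exact obstruction to a global system of ladder operators (Corollary 4.2).

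#### 1.2.2 The second case: only eigenvalues are known

The joint spectrum is not enough. Theorem 4.3 gives systems with the same joint spectrum for every $h$, with connected fibres and only elliptic singularities, whose Chern classes are zero and non-zero.

We therefore add one selfadjoint operator $Q$ with generic symbol, and consider the spectra of $f(P)+i\varepsilon Q$ for polynomials $f$ of degree at most six. At a single small $h$, they determine the Chern class up to sign (Theorem 3.6). The sign cannot be determined.

As $h\to0$, the same spectra determine the torus bundle, the symbol of $Q$, and the symplectic form up to sign (Theorem 4.5). On compact manifolds this extends across all singular fibres, provided the regular fibres are connected and the fixed points are non-degenerate (Theorem 4.7).

#### 1.2.3 Other ideas that we use

That matrix elements tend to Fourier coefficients is the correspondence principle of Bohr and Heisenberg; see [20] for recent work near one Liouville torus. Ladder operators on Bohr–Sommerfeld lattices appear in [9]. Products of amplitudes along loops go back to Bargmann [1], and they are used in [13] to compute Chern numbers of Bloch bands. Lemma 3.4 is an elementary relative of the results of [15] on principal minors. Lemma 4.6 follows Takens [21]. Our isospectral examples are in the spirit of the Heisenberg manifolds of [14].

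## 2. Quantum Chern Class

We first recall the operator calculus and the lattice structure of the joint spectrum. We then compute products of amplitudes along small loops of this lattice and use them to define the class.

### 2.1 Semiclassical operators

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\ge4$. We denote by $\mathcal A$ one of the following algebras:

- the classical $h$-pseudodifferential operators of order zero on $X$, where $M=T^*X$ and $X$ is $\mathbb R^n$ or a closed manifold;
- the Berezin–Toeplitz operators on a compact prequantized Kähler manifold $M$, with $h=1/N$.

We use the following standard properties [4, 11].

**(Q1)** $\mathcal A$ is a $*$-algebra of uniformly bounded families of operators. The principal symbol $\sigma$ is a $*$-homomorphism with kernel $h\mathcal A$, and its image contains $C_c^\infty(M)$.

**(Q2)** If $A,A'\in\mathcal A$ have symbols $a,a'$, then $h^{-1}[A,A']\in\mathcal A$ has symbol $-i\{a,a'\}$.

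**(Q3)** If $P=(P_1,\dots,P_n)$ are commuting selfadjoint elements with joint symbol $F$, and $g\in C_c^\infty(\mathbb R^n)$, then $g(P)\in\mathcal A$ has symbol $g\circ F$.

Such a $P$ is a *quantum integrable system* if $F$ is a submersion almost everywhere. Throughout, $U\subset F(M)$ is an open set of regular values over which $F$ is proper with connected fibres, and $K\subset U$ is a compact connected domain with smooth boundary. The joint spectrum is denoted by $\Sigma_h$, and its points in $U$ are called *levels*.

### 2.2 The lattice of levels

**Theorem 2.1** (Bohr–Sommerfeld rules [3, 5, 7]; see also [10, 23]). *Every point of $U$ lies in a ball $B$ carrying a symbol $g_h\sim g_0+hg_1+\cdots$ with values in $\mathbb R^n$, such that $I=g_0\circ F$ are action variables and the following holds for small $h$. The levels in $B$ are simple joint eigenvalues. There is an injective labelling $\ell:\Sigma_h\cap B\to\mathbb Z^n$ with*
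$$g_h(\lambda)=h\ell(\lambda)+O(h^\infty).$$
*Every $m\in\mathbb Z^n$ with $hm$ in a fixed compact subset of $g_0(B)$ is a label.*

The lattices $\Gamma_b=(dg_0(b))^{-1}\mathbb Z^n$ form a local system $\Gamma$ on $U$. We put $\Lambda=\operatorname{Hom}(\Gamma,\mathbb Z)$. For a local section $k=(dg_0)^{-1}m$ of $\Gamma$, let $\lambda\oplus k$ be the level with label $\ell(\lambda)+m$. Then
$$\lambda\oplus k=\lambda+hk(\lambda)+O(h^2),\tag{2.1}$$
and all other points of $\Sigma_h$ are at distance at least $h/C$ from it. So $\lambda\oplus k$ does not depend on the chart.

Both $\Gamma$ and $\oplus$ can be read from the joint spectrum, since $(\Sigma_h-\lambda_h)/h\to\Gamma_b$ for levels $\lambda_h\to b$. The holonomy of $\Gamma$ is the linear quantum monodromy.

A function $a$ on $F^{-1}(B)$ has *weight* $k$ if $\{F_j,a\}=ik_j(F)\,a$ for all $j$, where $k_j$ here are the coordinates of $k$. In action-angle coordinates with $\{I_j,\theta_l\}=\delta_{jl}$, this means $a=\hat a(I)e^{im\cdot\theta}$. Every smooth function has a Fourier decomposition $a=\sum_k a_k$ into weights. We regard functions of weight zero as functions on $B$.

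### 2.3 Loops of transitions

Choose a unit joint eigenvector $\psi_\lambda$ for each level, and write $A_{\mu\lambda}=\langle A\psi_\lambda,\psi_\mu\rangle$. The estimates below are uniform for $\lambda$ in compact sets, with the operators and the sections of $\Gamma$ fixed.

**Lemma 2.2.** *Let $A\in\mathcal A$ have symbol $a$, and let $B$ be as in Theorem 2.1.*

1. *If $a=\varphi\circ F$ over $B$, then $A\psi_\lambda=\varphi(\lambda)\psi_\lambda+O(h)$.*
2. *If $a$ has weight $k$ over $B$, then $A\psi_\lambda=A_{\lambda\oplus k,\lambda}\,\psi_{\lambda\oplus k}+O(h)$.*
3. *For any $a$, any $k$ and any ball $B'\Subset B$, there is $A^{(k)}\in\mathcal A$ with symbol $a_k$ over $B'$ such that $A^{(k)}_{\lambda\oplus k,\lambda}=A_{\lambda\oplus k,\lambda}+O(h^2)$ for $\lambda\in B'$.*

*Proof.* Let $\chi\in C_c^\infty(B)$ equal $1$ near the compact set under consideration.

(1) The operator $A\chi(P)-(\varphi\chi)(P)$ has zero symbol, so it is $O(h)$.

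(2) By (Q2), the operator $h^{-1}[P_j,A]\chi(P)-A\,(k_j\chi)(P)$ has zero symbol. Hence
$$(P_j-\lambda_j-hk_j(\lambda))A\psi_\lambda=O(h^2)\quad\text{for all }j.$$
The claim follows from the spectral theorem, (2.1), and the gap $h/C$.

(3) Put $\hat I=(\chi\cdot(g_0+hg_1+h^2g_2))(P)$. Its joint eigenvalue on $\psi_\lambda$ is $h\ell(\lambda)+O(h^3)$. Let $m=dg_0\,k$, and for $E\in\mathcal A$ put
$$D_j(E)=h^{-1}[\hat I_j,E]-m_jE\in\mathcal A.$$
Then $D_j(E)_{\lambda\oplus k,\lambda}=O(h^2)$. Over $B'$, the symbol of $D_j(E)$ is $(-i\partial_{\theta_j}-m_j)\sigma(E)$.

Index the Fourier components of $a$ by $m'\in\mathbb Z^n$, and choose $E_j$ with symbol
$$\chi(F)\sum_{m'\ne m}\frac{m'_j-m_j}{|m'-m|^2}\,a_{m'}.$$
Then $A^{(k)}=A-\sum_jD_j(E_j)$ has the required properties. ∎

From now on $k_1,k_2,\dots$ denote sections of $\Gamma$. Suppose that $k_1+\dots+k_r=0$, and put $\lambda_j=\lambda\oplus(k_1+\dots+k_j)$, so that $\lambda_0=\lambda_r=\lambda$. The product of amplitudes along this loop does not depend on the phases of the eigenvectors.

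**Proposition 2.3.** *For $A^1,\dots,A^r\in\mathcal A$ with symbols $a^1,\dots,a^r$,*
$$A^r_{\lambda_r\lambda_{r-1}}\cdots A^1_{\lambda_1\lambda_0}=\big(a^1_{k_1}\cdots a^r_{k_r}\big)(\lambda)+O(h).$$

*Proof.* By Lemma 2.2(3), we may assume that $a^j$ has weight $k_j$. By (2), the left side is $\langle A^r\cdots A^1\psi_\lambda,\psi_\lambda\rangle+O(h)$. The symbol of $A^r\cdots A^1$ has weight zero, so (1) applies. ∎

For parallelograms we will also need the next term.

**Proposition 2.4.** *Let $Q\in\mathcal A$ be selfadjoint with symbol $q$, and let $k,l$ be local sections of $\Gamma$. Put*
$$\nu=\lambda\oplus(k+l),\qquad u=Q_{\nu,\lambda\oplus l}\,Q_{\lambda\oplus l,\lambda},\qquad v=Q_{\nu,\lambda\oplus k}\,Q_{\lambda\oplus k,\lambda}.$$
*Then $u\bar v$ and $v\bar v$ are loop products of $Q$, and*
$$u\bar v-v\bar v=-ih\,\big(\{q_k,q_l\}\,\bar q_k\bar q_l\big)(\lambda)+O(h^2).$$

*Proof.* Let $A=Q^{(k)}$ and $A'=Q^{(l)}$. By Lemma 2.2(2), both $A'\psi_\lambda$ and $A^*\psi_\nu$ lie within $O(h)$ of the line $\mathbb C\psi_{\lambda\oplus l}$. Their components orthogonal to this line therefore contribute $O(h^2)$ to their scalar product. Hence $(AA')_{\nu\lambda}=u+O(h^2)$, and in the same way $(A'A)_{\nu\lambda}=v+O(h^2)$.

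Thus $u-v=hE_{\nu\lambda}+O(h^2)$, where $E=h^{-1}[A,A']$ has symbol $-i\{q_k,q_l\}$, of weight $k+l$. Multiply by $\bar v$ and apply Proposition 2.3 to the loop with sides $k+l,-l,-k$. ∎

### 2.4 Transition functions

**Definition 2.5.** A *frame* on a compact subset of $U$ consists of a basis $k_1,\dots,k_n$ of $\Gamma$ near this set and operators $A^1,\dots,A^n\in\mathcal A$. We require the amplitudes $|A^j_{\lambda\oplus k_j,\lambda}|$ to be bounded below by a positive constant, for all levels in a fixed neighbourhood of the set and all small $h$.

Proposition 2.3, applied to $A^j$ and its adjoint, gives
$$|A^j_{\lambda\oplus k_j,\lambda}|^2=|a^j_{k_j}|^2(\lambda)+O(h).\tag{2.2}$$
So the condition says that the functions $a^j_{k_j}$ do not vanish over the set. In particular, frames exist on every closed ball in $U$, because the torus bundle is trivial there.

A frame defines unitary *ladder maps* between eigenlines,
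$$T_{k_j}(\lambda):\psi_\lambda\longmapsto\frac{A^j_{\lambda\oplus k_j,\lambda}}{|A^j_{\lambda\oplus k_j,\lambda}|}\,\psi_{\lambda\oplus k_j}.$$
They do not depend on the phases of the eigenvectors. For $k=\sum n_jk_j$, define $T_k(\lambda):\mathbb C\psi_\lambda\to\mathbb C\psi_{\lambda\oplus k}$ by taking $n_1$ steps along $k_1$, then $n_2$ steps along $k_2$, and so on. Negative steps use the inverse maps.

Cover $K$ by finitely many open balls $B_\alpha\Subset U$, and choose a frame $(k^\alpha_j,A^{\alpha,j})$ on each $\overline{B}_\alpha$. For a level $\lambda\in B_{\alpha\beta}=B_\alpha\cap B_\beta$, put
$$z^j_{\alpha\beta}(\lambda)=T^\alpha_k(\lambda)^{-1}T^\beta_k(\lambda)\in U(1),\qquad k=k_j^\beta.$$
An *unwrapping* is a map $\vartheta^h_{\alpha\beta}:\Sigma_h\cap B_{\alpha\beta}\to\operatorname{Hom}(\Gamma(B_{\alpha\beta}),\mathbb R)$ such that each number $\vartheta^h_{\alpha\beta}(\lambda)(k_j^\beta)$ is an argument of $z^j_{\alpha\beta}(\lambda)$, and changes by less than $1$ between levels at distance at most $\sqrt h$.

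**Theorem 2.6.** *For small $h$, unwrappings exist and are unique up to constants in $2\pi\Lambda(B_{\alpha\beta})$. On each non-empty triple intersection there is a constant section $c_{\alpha\beta\gamma}$ of $\Lambda$ such that, at all levels there,*
$$\frac1{2\pi}\big(\vartheta^h_{\alpha\beta}+\vartheta^h_{\beta\gamma}-\vartheta^h_{\alpha\gamma}\big)=c_{\alpha\beta\gamma}+O(h).$$
*These sections form a cocycle, whose class does not depend on the unwrappings.*

*Proof.* Normalize the functions $a^{\alpha,j}_{k_j^\alpha}$ to have modulus one. Their products define a homomorphism $k\mapsto e^\alpha_k$, where $e_k^\alpha$ is a unimodular function of weight $k$. We call such a homomorphism an *angle system*.

The quotient $e_k^\beta/e_k^\alpha$ has weight zero, and $B_{\alpha\beta}$ is convex. So there is a smooth map $\vartheta_{\alpha\beta}$, defined near $\overline{B}_{\alpha\beta}$ and with values in $\operatorname{Hom}(\Gamma,\mathbb R)$, such that
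$$e^\beta_k=e^{i\vartheta_{\alpha\beta}(k)}\,e_k^\alpha.\tag{2.3}$$

The number $z^j_{\alpha\beta}(\lambda)$ is the phase of a loop product of the frame operators and their adjoints, and this product is bounded away from zero. By Proposition 2.3,
$$z^j_{\alpha\beta}(\lambda)=\exp\big(i\vartheta_{\alpha\beta}(\lambda)(k_j^\beta)\big)+O(h).$$
Hence there is an unwrapping with
$$\vartheta^h_{\alpha\beta}=\vartheta_{\alpha\beta}+O(h).\tag{2.4}$$

Every point of the convex set $B_{\alpha\beta}$ is within $O(h)$ of a level in that set. So any two of its levels are joined by a chain of levels with steps at most $\sqrt h$. Two unwrappings therefore differ by a constant in $2\pi\Lambda$.

By (2.3), the function $\vartheta_{\alpha\beta}+\vartheta_{\beta\gamma}-\vartheta_{\alpha\gamma}$ takes values in $2\pi\Lambda$. It is thus constant, and it satisfies the cocycle identity. Now (2.4) gives the result. Changing the unwrappings adds a coboundary. ∎

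### 2.5 Definition of the quantum Chern class

**Definition 2.7.** For small $h$, the *quantum Chern class* of $P$ on $K$ is the class
$$\mathbf c_{qu}=[c_{\alpha\beta\gamma}]\in H^2(K,\Lambda).$$

It is computed from the levels and finitely many amplitudes, by rounding to the nearest integers. Theorem 4.1 will show that it does not depend on $h$, the cover, or the frames.

## 3. Spectral Chern Class

### 3.1 Introduction

We now recover the class from eigenvalues alone. Fix a selfadjoint $Q\in\mathcal A$ with symbol $q$. The *perturbed spectra* of $(P,Q)$ are the spectra of the operators
$$f(P)+i\varepsilon Q,\qquad f\in\mathbb R[x_1,\dots,x_n],\quad\deg f\le6,\quad\varepsilon\in\mathbb R.$$
Isolated eigenvalues are counted with algebraic multiplicity. The perturbed spectra determine $\Sigma_h$, because $\lambda\in\Sigma_h$ exactly when $0$ is in the spectrum of $|P-\lambda|^2$.

The plan is to choose $f$ so that up to three levels become degenerate, and to observe how $i\varepsilon Q$ splits them. This gives the real parts of the loop products of $Q$ along triangles. We then recover the imaginary parts.

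### 3.2 Assumptions

Some assumption on $q$ is needed, since a function of $P$ brings no new information.

**Definition 3.1.** A real function $q$ is *generic over $U$* if, for each $b\in U$, there is a finite set $Z\subset\Gamma_b$ with the following properties.

1. For $k\notin Z$, the function $q_k$ is non-zero on $F^{-1}(b)$.
2. Let $r\in\{3,4\}$ and $k_1+\dots+k_r=0$. Suppose that all $k_j\notin Z$ and that $k_1\ne\pm k_j$ for $j\ge2$. Then $(q_{k_1}\cdots q_{k_r})(b)\notin\mathbb R$.

We will use parametric transversality in the following form. Consider $d$ real equations in $q$ and in a point $y$ of a manifold of dimension less than $d$. Suppose that their differential with respect to $q$ is onto at every solution. Then the $q$ for which some $y$ solves them form a meagre set. This follows from Sard's theorem for finite-dimensional families of perturbations, and an exhaustion by compact sets.

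**Proposition 3.2.** *The functions that are generic over $U$ form a residual set in the Fréchet space of real principal symbols.*

*Proof.* Cover $U$ by countably many action-angle charts, and let $\hat q_k(b)$ denote the Fourier coefficients in one of them. Suppose that the definition fails at $b$. We claim that there are $n+1$ words $(k_1,\dots,k_r)$, with $r\le4$ and non-zero letters, such that:

- in each word, $k_1\neq\pm k_j$ for $j\ge2$;
- no two words share a letter, even up to sign;
- each word satisfies $\prod_{j\ge2}\hat q_{k_j}(b)\ne0$ and $\operatorname{Im}\prod_{j\ge1}\hat q_{k_j}(b)=0$.

If infinitely many coefficients vanish at $b$, take words of length one. Otherwise, start with $Z$ consisting of $0$ and the indices of the vanishing coefficients. Choose a word violating (2), add its letters and their opposites to $Z$, and repeat. This proves the claim.

Now fix the words. Their leading coefficients $\hat q_{k_1}(b)$ can be varied independently by real, compactly supported perturbations of $q$. So the $n+1$ equations have surjective differential in $q$, while $b$ has only $n$ coordinates. The corresponding set of $q$ is meagre, and there are countably many choices of charts and words. ∎

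### 3.3 Splitting of three levels

**Lemma 3.3.** *For small $h$, the perturbed spectra determine the principal minors of order at most three of the matrix $(Q_{\mu\lambda})$, indexed by the levels in a fixed compact subset of $U$.*

*Proof.* Let $S$ be a set of at most three levels, and put $f(x)=\prod_{\mu\in S}|x-\mu|^2$. Then $0$ is an isolated eigenvalue of the selfadjoint operator $f(P)$, with eigenspace spanned by the $\psi_\mu$, $\mu\in S$. By first-order perturbation theory [16, II.2.3 and VII.1.3], the eigenvalues of $f(P)+i\varepsilon Q$ that tend to $0$ with $\varepsilon$ are $i\varepsilon\kappa_j+o(\varepsilon)$. Here the $\kappa_j$ are the eigenvalues of $(Q_{\mu\lambda})_{\mu,\lambda\in S}$. Their product is the minor. ∎

Two Hermitian matrices are *gauge equivalent* if they are conjugate by a diagonal unitary matrix. They then have the same loop products.

**Lemma 3.4.** *Let $H$ be a Hermitian matrix indexed by $S\sqcup\{1,2,3\}$. Suppose that its product is non-real along every simple cycle of length $3$ or $4$ that has no two consecutive vertices in $S$. Then every Hermitian matrix $H'$ with the same principal minors of order at most three is gauge equivalent to $H$ or to $\overline H$.*

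*Proof.* The minors give the diagonal entries, the moduli $|H_{xy}|$, and the real parts $\operatorname{Re}(H_{xy}H_{yz}H_{zx})$. So each triangle product of $H'$ equals that of $H$ or its conjugate. All off-diagonal entries of $H$ with an index in $\{1,2,3\}$ are non-zero. Replacing $H'$ by $\overline{H'}$ if necessary, we may assume that the products along the triangle $123$ agree.

Let $x\in S$, and orient the four faces of the tetrahedron $\{1,2,3,x\}$ as its boundary. For both matrices, the product of the four face products is positive. Let $J$ be the set of faces on which the two matrices differ. Then the product of the face products of $H$ over $J$ is real.

If $J$ has one or three elements, this product is a positive multiple of a triangle product. If $J$ has two elements, it is a positive multiple of the product along a $4$-cycle. Both cases are excluded by hypothesis. Since $123\notin J$, the set $J$ is empty.

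Change gauges so that $H_{1x}=H'_{1x}>0$ for all $x\ne1$. The triangles through the vertex $1$ now show that $H$ and $H'$ agree at all entries with an index in $\{1,2,3\}$. Finally, for distinct $x,y\in S$, we have
$$\operatorname{Re}\big((H'_{xy}-H_{xy})H_{yw}H_{wx}\big)=0,\qquad w=1,2.$$
The numbers $H_{y1}H_{1x}$ and $H_{y2}H_{2x}$ are linearly independent over $\mathbb R$, because $H_{y1}H_{1x}H_{x2}H_{2y}$ is not real. Hence $H'_{xy}=H_{xy}$. ∎

### 3.4 Detection of the class

**Proposition 3.5.** *Let $q$ be generic over $U$, let $K'\subset U$ be a compact neighbourhood of $K$, and let $\rho>0$. For small $h$, let $H$ be any Hermitian matrix indexed by $\Sigma_h\cap K'$ with the same principal minors of order at most three as $(Q_{\mu\lambda})$. Consider the loops of levels contained in a ball of radius $\rho h$ centred in $K$. Then either $H$ and $Q$ have equal products along all these loops, or they have conjugate products along all of them.*

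*Proof.* Let $D(x,R)$ be the set of levels within $Rh$ of $x$. Fix $R$ and $b\in K$. There is a finite set $S\subset\Gamma_b$ such that, for $x$ near $b$ and small $h$, we have $D(x,R)\subset\lambda\oplus S$, where $\lambda$ is a level nearest to $x$.

Choose $w_1,w_2,w_3\in\Gamma_b$ so that $w_1$ is more than ten times as long as every element of $S\cup Z$, and each $w_{j+1}$ is more than ten times as long as $w_j$. Consider a simple cycle of length $3$ or $4$ in $S\cup\{w_1,w_2,w_3\}$ with no two consecutive vertices in $S$. None of its sides lies in $Z$.

Let $w_j$ be the longest vertex of the cycle, with neighbours $u\ne v$. The side $w_j-u$ differs from $\pm(v-w_j)$, and it is longer than the remaining sides. By Definition 3.1, the product of the $q_k$ along the cycle is non-real at $b$. By Proposition 2.3, the matrix of $Q$ on $\lambda\oplus(S\cup\{w_1,w_2,w_3\})$ satisfies the hypothesis of Lemma 3.4, for $\lambda$ near $b$ and small $h$.

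Compactness of $K$ now gives two facts.

- For each $R$, for small $h$ and all $x\in K$, the matrix $H$ is gauge equivalent to $Q$ or to $\overline Q$ on $D(x,R)$.
- There is $R_0$ such that, for small $h$, every $D(x,R_0)$ contains a triangle on which the product of $Q$ is non-real.

Take $R\ge\max(\rho,R_0+1)$. The two alternatives in the first fact then exclude each other. The same one holds at $x$ and $x'$ whenever $|x-x'|\le h$, since $D(x,R)$ and $D(x',R)$ share a non-real triangle. As $K$ is connected, the same one holds everywhere. ∎

**Theorem 3.6.** *Let $q$ be generic over $U$. For each sufficiently small $h$, the perturbed spectra of $(P,Q)$ determine the quantum Chern class on $K$ up to sign.*

*Proof.* Since $n\ge2$, the complement of a finite subset of $\Gamma_b$ contains a basis. So $K$ is covered by finitely many balls carrying frames in which every operator is $Q$. The frame condition involves only the numbers $|Q_{\mu\lambda}|$, which are known by Lemma 3.3.

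Take any Hermitian matrix $H$ with the minors given by Lemma 3.3, and perform the construction of Section 2.4 with $H$ in place of $Q$. It uses only products along loops of diameter $O(h)$. Apply Proposition 3.5 on a domain containing the closed balls. Either all the $z^j_{\alpha\beta}$ are unchanged, or all are conjugated. The result is $\mathbf c_{qu}$ or $-\mathbf c_{qu}$. ∎

**Remark 3.7.** The sign cannot be determined. The conjugate operators $(\overline P,\overline Q)$, acting on the conjugate Hilbert space, quantize $(F,q)$ on $(M,-\omega)$. The operator $f(\overline P)+i\varepsilon\overline Q$ is the transpose of $f(P)+i\varepsilon Q$, so the perturbed spectra agree. But all loop products are conjugated, so the class changes sign. Theorem 4.3 with $p=3$ gives a system for which $\mathbf c_{qu}\ne-\mathbf c_{qu}$.

## 4. Relationship between the Spectral and the Classical Chern Class

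We compare our class with Duistermaat's and show that the joint spectrum does not determine it. We then prove that the perturbed spectra determine the rest of the classical system too.

### 4.1 Classical Chern class

We recall the construction of [12]. The local system $\Lambda$ is the period lattice of the fibration. An angle system over a ball is equivalent to a section of $F$, namely the set where all the $e_k$ equal $1$. The map $\vartheta_{\alpha\beta}$ in (2.3) is the translation along the fibres from one section to the other. The *Chern class* is
$$\mathbf c_{cl}=\Big[\tfrac1{2\pi}(\vartheta_{\alpha\beta}+\vartheta_{\beta\gamma}-\vartheta_{\alpha\gamma})\Big]\in H^2(U,\Lambda).$$
It does not depend on the sections, and it vanishes exactly when $F$ has a section over $U$.

### 4.2 Relationship

**Theorem 4.1.** *For any cover and frames as in Section 2.4, and all sufficiently small $h$,*
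$$\mathbf c_{qu}=\mathbf c_{cl}|_K\quad\text{in }H^2(K,\Lambda).$$

*Proof.* With the unwrappings (2.4), the cocycle of Theorem 2.6 is the classical cocycle of the angle systems $e^\alpha$. ∎

**Corollary 4.2.**

1. *There is a frame on all of $K$ if and only if the monodromy and $\mathbf c_{qu}$ are trivial on $K$.*
2. *Let $k$ be a section of $\Gamma$ near $K$ with $\mathbf c_{qu}(k)\ne0$ in $H^2(K,\mathbb Z)$. Then for every $A\in\mathcal A$ there are levels $\lambda_h$, within $O(h)$ of $K$, with $|A_{\lambda_h\oplus k,\lambda_h}|^2=O(h)$.*

*Proof.* (1) A frame gives a basis of $\Gamma$ and an angle system near $K$. Conversely, if both invariants are trivial, there are a basis $(k_j)$ and an angle system $e$ near $K$. Quantize the functions $\chi(F)e_{k_j}$, for a suitable cutoff $\chi$.

(2) Suppose that $a_k$ has no zero over $K$. Near $K$, write $a_k/|a_k|=u_\alpha e^\alpha_k$. Then $e^{i\vartheta_{\alpha\beta}(k)}=u_\alpha/u_\beta$, so $\mathbf c_{cl}(k)=0$ on $K$, a contradiction. Hence $a_k$ vanishes over some $b\in K$. Apply (2.2) at a level nearest to $b$. ∎

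### 4.3 Isospectral systems with different Chern classes

**Theorem 4.3.** *Let $p\ge2$. There are quantum integrable systems $P^{(s)}$, $s=0,\dots,p-1$, of Berezin–Toeplitz operators on compact Kähler threefolds $M_s$, with the following properties.*

1. *All fibres are connected, and all singularities are non-degenerate and elliptic.*
2. *For every $h=1/N$, the joint spectra coincide, with multiplicities.*
3. *The systems have the same set $U$ of regular values in their image, and the same $\Lambda$. Their Chern classes are $s\mathbf c$, where $\mathbf c\in H^2(U,\Lambda)$ has order $p$.*

*Proof.* **The manifolds.** On the torus $\mathbb T^4=\mathbb R^4/\mathbb Z^4$, with coordinates $(x_1,x_2,y_1,y_2)$, put $y'=(y_1+sx_2/p,\ y_2)$. Use $x_l+iy'_l$ as complex coordinates.

Let $\mathcal L_s$ be the Hermitian line bundle whose sections are the functions on $\mathbb R^4$ that are $\mathbb Z^2$-periodic in $y$ and satisfy
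$$u(x+e_1,y)=e^{2\pi i(py_1+sx_2)}u(x,y),\qquad u(x+e_2,y)=e^{2\pi ipy_2}u(x,y).$$
The connection $d-2\pi ip\,x\cdot dy'$ has curvature $-i\omega_s$, where
$$\omega_s=2\pi\,(p\,dx_1\wedge dy_1+p\,dx_2\wedge dy_2+s\,dx_1\wedge dx_2)$$
is a Kähler form. So $\mathcal L_s$ is a positive holomorphic line bundle.

Let $M_s$ be the bundle of lines in $\mathcal L_s^{-1}\oplus\mathcal L_s^{-2}$, prequantized by $\mathcal O(1)$ with its induced metric. For the line through a unit vector $(\zeta_1,\zeta_2)$, put $z=1+|\zeta_2|^2$.

The set $\{1<z<2\}$ is $Y_s\times(1,2)$, where $Y_s$ is the unit circle bundle of $\mathcal L_s^{-1}$. There the Kähler form is $d(z\alpha)$, with $\alpha$ the connection form and $d\alpha=\omega_s$. The function $z$ generates the rotation of the circle fibres. The Liouville density is a constant times $z^2\,dz\,d\varphi\,dx\,dy$, where $\varphi$ is the fibre angle.

Fix an embedding $\iota:\mathbb T^2\times[1,2]\to\mathbb R^3$, and put $F=\iota(x,z)$. Over $U=\iota(\mathbb T^2\times(1,2))$, the fibres are Lagrangian $3$-tori, and $(pzx_1,pzx_2,z)$ are local actions. Thus $\Lambda$ does not depend on $s$. The singular points form the sets $z=1$ and $z=2$, and they are transversally elliptic. This proves (1).

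**The spectra.** We have
$$H^0(M_s,\mathcal O(N))=\bigoplus_{j=N}^{2N}H^0(\mathbb T^4,\mathcal L_s^j).$$
A section $u$ of $\mathcal L_s^j$ gives a section on $M_s$ with squared pointwise norm $|u|^2(2-z)^{2N-j}(z-1)^{j-N}$.

Expand $u$ in a Fourier series in $y'$ and solve the Cauchy–Riemann equations. The holomorphic sections of $\mathcal L_s^j$ are
$$\sum_{m\in\mathbb Z^2}c_m\,e^{2\pi im\cdot y'}e^{-\pi pj|x-m/(pj)|^2},\qquad c_{m+pje_1}=c_m,\quad c_{m+pje_2}=e^{-2\pi ism_1/p}c_m.$$
They have a basis $u_{j,[m]}$ indexed by $[m]\in(\mathbb Z/pj\mathbb Z)^2$, in which the coefficients have modulus one on the class $[m]$ and vanish elsewhere.

Integration in $\varphi$ and $y$ shows that this basis is orthogonal, and that it diagonalizes the Toeplitz operator of every function of $(x,z)$. So the Toeplitz operators $P^{(s)}$ of the components of $F$ commute. Unfolding the integral in $x$, their joint eigenvalue on $u_{j,[m]}$ is the mean of $\iota(x,z)$ over $\mathbb R^2\times[1,2]$ for the weight
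$$z^2(2-z)^{2N-j}(z-1)^{j-N}e^{-2\pi pj|x-m/(pj)|^2}.$$
This does not depend on $s$, which proves (2).

**The classes.** The construction makes sense for every $s\in\mathbb Z$. Take local sections of $F$ inside $\{y=0\}$. There $Y_s$ is a circle bundle of degree $\pm s$ over $\mathbb T^2$, and the sections differ by the flow of $z$. So the Chern class is $s\mathbf c$, where $\mathbf c$ is the image of a generator of $H^2(U,\mathbb Z)$ under the map $\mathbb Z\to\Lambda$ defined by this flow.

A section of $F$ over $U$ exists exactly when $Y_s$ is trivial over some section of the projection $\mathbb T^4\to\mathbb T^2$, $(x,y)\mapsto x$. Such a section is homotopic to $y=Gx$, for an integer matrix $G$. The degree of $\mathcal L_s$ on it is $s+p(G_{12}-G_{21})$, which can vanish exactly when $p$ divides $s$. Hence $\mathbf c$ has order $p$. ∎

**Remark 4.4.** Modulo $2$, the first Chern class of $TM_s$ is the pull-back of $[\omega_s/2\pi]$. For $p=2$, the manifold $M_0$ is therefore spin and $M_1$ is not. So the joint spectrum does not even determine the homotopy type of the phase space.

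### 4.4 Recovering the classical system

Let $(P',Q')$ be a second pair, with symbols $(F',q')$ on $(M',\omega')$. We call the two pairs *isospectral* if their perturbed spectra agree along a sequence $h\to0$.

**Theorem 4.5.** *Suppose that $U$ is connected and satisfies the conditions of Section 2.1 for both $F$ and $F'$, and that $q$ is generic over $U$. If the pairs are isospectral, there is a diffeomorphism $\Phi:F^{-1}(U)\to F'^{-1}(U)$ with*
$$F'\circ\Phi=F,\qquad q'\circ\Phi=q,\qquad\Phi^*\omega'=\pm\omega.$$

*Proof.* The joint spectra agree, so the two systems have the same $\Gamma$ and the same operation $\oplus$. By Lemma 3.3, Proposition 3.5 applies to the matrix of $Q'$, for every $K$ and $\rho$.

For large $K$ and $\rho$, the alternative in that proposition is decided by one non-real triangle near a fixed point of $U$. Pass to a subsequence on which this alternative is constant. If necessary, replace the second pair by its conjugate, as in Remark 3.7. We may then assume that the loop products of $Q$ and $Q'$ agree.

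Letting $h\to0$ in Propositions 2.3 and 2.4 gives the following identities between functions on the base:
$$q'_{k_1}\cdots q'_{k_r}=q_{k_1}\cdots q_{k_r}\qquad\text{if }k_1+\dots+k_r=0,\tag{4.1}$$
$$\{q'_k,q'_l\}\,\overline{q'_kq'_l}=\{q_k,q_l\}\,\overline{q_kq_l}.\tag{4.2}$$

Over a small ball $B\subset U$, choose a basis $k_1,\dots,k_n$ of $\Gamma$ such that the $q_{k_j}$ do not vanish. By (4.1), $|q'_{k_j}|=|q_{k_j}|$. The map $F$ and the phases of the $q_{k_j}$ identify $F^{-1}(B)$ with $B\times\mathbb T^n$, and the same holds for $F'$. So there is a unique diffeomorphism $\Phi$ over $B$ with $q'_{k_j}\circ\Phi=q_{k_j}$ for all $j$.

For any $k$, apply (4.1) to a polygon formed by $k$ and sides $\pm k_j$. This gives $q'_k\circ\Phi=q_k$. Hence $q'\circ\Phi=q$, and the local maps agree on overlaps.

The differentials of the $F_j$ and the $q_{k_j}$ span the complexified cotangent spaces. The map $\Phi$ preserves the brackets involving an $F_j$, by the definition of weight. It preserves the remaining brackets by (4.2). So $\Phi$ is symplectic. ∎

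To extend $\Phi$ across singular fibres, let $M$ be compact, and write $X_j=\{F_j,\cdot\}$. A *fixed point* is a common zero of the $X_j$. It is *non-degenerate* if some linear combination of the $X_j$ has a linearization there with $2n$ distinct eigenvalues. Non-degenerate fixed points are isolated.

**Lemma 4.6.** *Suppose that all fixed points are non-degenerate. For $q$ in a residual subset of $C^\infty(M,\mathbb R)$, the map*
$$\Psi_0=\big(F,\ (X_j^{2r}q)_{1\le j\le n,\ 0\le r\le4n}\big)$$
*is injective and is an immersion outside the fixed points. Moreover, $\Psi=(F,(X^\alpha q)_{|\alpha|\le8n})$ is an embedding.*

*Proof.* Suppose that $X_j(x)\ne0$, and straighten $X_j$ near $x$. For $x'\ne x$, the $4n+1$ linear forms
$$q\mapsto X_j^{2r}q(x)-X_j^{2r}q(x'),\qquad 0\le r\le 4n,$$
are independent. So are the forms $q\mapsto v(X_j^{2r}q)$, for a non-zero tangent vector $v$ at $x$. The pairs $(x,x')$ and $(x,v)$ depend on $4n$ parameters, so transversality applies. A generic $q$ also separates the finitely many fixed points. This proves the claims about $\Psi_0$.

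At a fixed point, let $X$ be a combination of the $X_j$ whose linearization $L$ has distinct eigenvalues. At this point $d(X^rq)=dq\circ L^r$. For generic $dq$, these covectors with $r<2n$ form a basis. So $\Psi$ is an injective immersion of a compact manifold. ∎

**Theorem 4.7.** *Let $M$ and $M'$ be compact. Suppose that $F$ and $F'$ have connected regular fibres and non-degenerate fixed points. There are residual subsets of $C^\infty(M,\mathbb R)$ and $C^\infty(M',\mathbb R)$, each depending only on its own system, with the following property. If $q$ and $q'$ belong to them and the pairs are isospectral, then there is a diffeomorphism $\Phi:M\to M'$ with*
$$F'\circ\Phi=F,\qquad q'\circ\Phi=q,\qquad\Phi^*\omega'=\pm\omega.$$

*Proof.* Take $q$ and $q'$ generic over the regular values in the respective images, and satisfying Lemma 4.6.

By Theorem 2.1, every regular value in $F(M)$ is a limit of joint eigenvalues. By (Q1) and (Q3), every limit of joint eigenvalues of $P'$ lies in $F'(M')$. The same holds with the two systems exchanged. So removing the critical values of both maps from $F(M)$ or from $F'(M')$ gives the same open set $U$. The removed set is closed and has measure zero, and both maps are submersions on dense open sets. Hence $F^{-1}(U)$ and $F'^{-1}(U)$ are dense.

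Theorem 4.5 gives $\Phi$ over each component of $U$, with a sign that might depend on the component. The map $\Psi_0$ involves only even numbers of brackets, so $\Psi_0'\circ\Phi=\Psi_0$ in all cases. By density and compactness, $\Psi_0(M)=\Psi_0'(M')$. Thus $\Phi$ extends to the homeomorphism $\Psi_0'^{-1}\circ\Psi_0$.

By Lemma 4.6, this extension is a diffeomorphism outside a finite set. The complement of that set is connected, so by continuity $\Phi^*\omega'=\pm\omega$ there with a single sign. Consequently $\Psi'\circ\Phi=\Psi$, up to fixed signs on the components. Both $\Psi$ and $\Psi'$ are embeddings, so $\Phi$ is a diffeomorphism everywhere. The three identities extend by continuity. ∎
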